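# A short proof of representation stability for the cohomology of $\mathcal M_{g,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez Rolland proved that for $g\ge2$ the $S_n$-representations $H^i(\mathcal M_{g,n};\mathbb Q)$ are monotone and uniformly representation stable. We give a short proof of a stronger statement. A transfer map and the triangle inequality show that these representations are induced from fixed representations of the groups $S_k$. A dimension count shows that only $k\le 2i$ occurs. This gives monotonicity for all $n$ and the stable range $n\ge 4i$.

## 1. Introduction

Fix $g\ge 2$ and $i\ge 0$. Cohomology has rational coefficients unless others are shown. Let $\Gamma_n=\mathrm{PMod}_g^n$ be the pure mapping class group of a closed genus $g$ surface with $n$ marked points, and put
$$V_n=H^i(\Gamma_n)=H^i(\mathcal M_{g,n}).$$
The group $S_n$ acts by relabelling the points. Forgetting the last point gives an $S_n$-equivariant map $\phi_n\colon V_n\to V_{n+1}$.

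Write $V_\kappa$ for the irreducible representation indexed by a partition $\kappa$. For $n\ge|\lambda|+\lambda_1$, write $V(\lambda)_n$ for the one indexed by $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$.

The sequence $(V_n,\phi_n)$ is *uniformly representation stable for $n\ge N$* [CF] if the $V_n$ are finite-dimensional and, for $n\ge N$:

- $\phi_n$ is injective;
- the $S_{n+1}$-span of $\phi_n(V_n)$ is $V_{n+1}$;
- for every $\lambda$, the multiplicity of $V(\lambda)_n$ in $V_n$ does not depend on $n$.

It is *monotone for $n\ge N$* [Ch] if, for $n\ge N$ and every subrepresentation $W\cong V(\lambda)_n^{\oplus r}$ of $V_n$, the $S_{n+1}$-span of $\phi_n(W)$ contains $V(\lambda)_{n+1}^{\oplus r}$.

### Previous results

Jiménez Rolland [JR11, Theorem 1.1] proved both properties for
$$n\ge\min\{4i+2(4g-6)(4g-5),\ 2i^2+6i\}.\tag{1}$$
Her proof starts from Church's stability theorem for configuration spaces [Ch]. That theorem rests on Totaro's description of a Leray spectral sequence [To] and on a detailed analysis of the irreducible representations of $S_n$. She then carries stability through every page of a second spectral sequence.

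In [JR15] she recast the argument in the FI-module theory of Church, Ellenberg and Farb [CEF] and obtained the range $n\ge 6i$. For surfaces *with boundary*, where new points can be added near the boundary, she showed that the representations are induced and obtained $n\ge4i$.

There are also integral results. Jiménez Rolland [JR19] gives linear bounds for pure mapping class groups. Miller and Wilson [MW] use FI-hyperhomology and a semi-simplicial resolution to bound the generation and presentation degrees for configuration spaces by $4i$ and $4i+1$. Anderson [An] extends these bounds to homotopy quotients of configuration spaces. All of these arguments go through stability for configuration spaces.

### What is new

For an $S_k$-representation $K$, put $I_n(K)=\mathrm{Ind}_{S_k\times S_{n-k}}^{S_n}(K\boxtimes\mathbb Q)$, with $I_n(K)=0$ for $n<k$.

**Theorem A.** *There are finite-dimensional $S_k$-representations $K_k$, $0\le k\le 2i$, such that*
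$$V_n\cong\bigoplus_{k=0}^{2i}I_n(K_k)\qquad\text{for all }n\ge0,$$
*and $\phi_n$ is the sum of the natural inclusions $I_n(K_k)\to I_{n+1}(K_k)$.*

**Theorem B.** *The maps $\phi_n$ are injective and the sequence $(V_n,\phi_n)$ is monotone for all $n$. It is uniformly representation stable for $n\ge4i$.*

Since $4i$ is at most the bound in (1), Theorem B contains [JR11, Theorem 1.1].

Theorem A says that, rationally, closed surfaces of genus at least two behave like surfaces with boundary. To my knowledge it is new. It implies that $\dim H^i(\mathcal M_{g,n})=\sum_k\binom nk\dim K_k$ is a polynomial in $n$ for *all* $n\ge0$. Polynomiality was known for $g\ge 3i/2$ [JR15] and for $n>16i-6$ [JR19].

The proof uses no theorem on configuration spaces, no FI-module theory and no comparison of spectral sequences. Besides textbook algebraic topology, it uses four classical facts.

**(F1)** $\mathcal M_{g,n}$ is a complex orbifold and an orbifold $K(\Gamma_n,1)$. The complement of the $n$ marked sections in its universal curve is $\mathcal M_{g,n+1}$.

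**(F2)** For $n\ge1$, the map $\Gamma_{n+1}\to\Gamma_n$ is onto and its kernel is free of rank $2g+n-1$ (Birman; see [FM, Theorem 4.6]).

**(F3)** $\Gamma_1$ is of type $FP_\infty$: the trivial module has a resolution by free modules of finite rank [Ha].

**(F4)** Pieri's rule [FH, §4.3]: for $\kappa\vdash k$ and $\nu\vdash n$, the multiplicity of $V_\nu$ in $I_n(V_\kappa)$ is $1$ if $\nu_1\ge\kappa_1\ge\nu_2\ge\kappa_2\ge\cdots$, and $0$ otherwise.

### Sources of the ideas

The map in §2 is modelled on the Becker–Gottlieb transfer [BG]. Up to sign, its relations are those of Deligne's category $\mathrm{Rep}(S_t)$ at $t=2-2g$. That category is semisimple for $t\notin\mathbb N$ [De], which suggested Proposition 2, although we do not use this theorem.

Bounding generators by dimension growth, as in §4, is an idea from [CEF, Theorem 4.1.7]. Multiplicity stability for induced representations is due to Hemmer [He], and their monotonicity to Church [Ch, Theorem 2.8]. We reprove both briefly in §5, using $S_{n-a}$-invariants in the spirit of the stability degree of [CEF].

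## 2. A transfer

For a finite set $S$, let $\mathcal M_S$ be the moduli orbifold of smooth genus $g$ curves with distinct points labelled by $S$. Put $V(S)=H^i(\mathcal M_S)$, so that $V_n=V([n])$ with $[n]=\{1,\dots,n\}$. All constructions in this section are canonical. A reader who prefers manifolds may therefore add a level $3$ structure throughout and take $\mathrm{Sp}_{2g}(\mathbb Z/3)$-invariants.

For $T\subseteq S$ and $x\in V(T)$, write $x^S\in V(S)$ for the pullback along the forgetful map. Write $A+j$ for $A\sqcup\{j\}$. For $j,l\notin A$, let $r_l\colon V(A+j)\to V(A+l)$ rename the point $j$ as $l$.

**Lemma 1.** *There are linear maps $\tau\colon V(R+j)\to V(R)$, for all finite sets $R$ and $j\notin R$, such that*
$$\tau(x^{R+j})=(2g-2+|R|)\,x\qquad\text{for }x\in V(R),\tag{2}$$
$$\tau(x^{R+j})=(\tau x)^R+\sum_{l\in R\setminus A}(r_lx)^R\qquad\text{for }A\subseteq R,\ x\in V(A+j).\tag{3}$$

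*Proof.* Let $\pi\colon C\to\mathcal M_R$ be the universal curve, $\omega$ its relative cotangent bundle, and $\pi_!$ integration along its compact fibres. The marked points give sections $\sigma_l$, for $l\in R$, with disjoint images $D_l$. For $A\subseteq R$ put $D_A=\bigcup_{l\in A}D_l$. Thus $C\setminus D_R=\mathcal M_{R+j}$.

The residue trivializes the line bundle $\omega(D_A)$ along $D_A$. So this bundle has a canonical relative first Chern class
$$e_A\in H^2(C,D_A).$$
A class $e\in H^2(C,D_A)$ is represented by a cocycle vanishing near $D_A$. Its product with a class $y\in H^i(C\setminus D_A)$ therefore extends by zero to a class $e\cdot y\in H^{i+2}(C)$. Formally, we multiply in $H^*(C,D_A)\cong H^*(C\setminus D_A,N\setminus D_A)$, where $N$ is a tubular neighbourhood of $D_A$, and then map to $H^*(C)$. Define
$$\tau(y)=\pi_!(e_R\cdot y)\qquad\text{for }y\in H^i(C\setminus D_R).$$

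If $x\in V(R)$, then $x^{R+j}$ is the restriction of $\pi^*x$. The bundle $\omega(D_R)$ has degree $2g-2+|R|$ on each fibre, so the projection formula gives (2).

For (3), use the isomorphism
$$\omega(D_R)=\omega(D_A)\otimes\bigotimes_{l\in R\setminus A}\mathcal O(D_l).$$
It respects the trivializations along $D_A$ if we trivialize each $\mathcal O(D_l)$ away from $D_l$ by its section $1$. With that trivialization, the relative Chern class of $\mathcal O(D_l)$ is the Thom class $[D_l]$. Hence the image of $e_R$ in $H^2(C,D_A)$ is $e_A+\sum_{l\in R\setminus A}[D_l]$.

Let $y$ be the pullback of $x\in V(A+j)$ along the map $C\setminus D_A\to\mathcal M_{A+j}$ that forgets the points of $R\setminus A$. It restricts to $x^{R+j}$ on $C\setminus D_R$. Therefore
$$\tau(x^{R+j})=\pi_!(e_A\cdot y)+\sum_{l\in R\setminus A}\pi_!([D_l]\cdot y).$$
The pair $(C,D_A)$ and the classes $e_A$ and $y$ are pulled back from the universal curve over $\mathcal M_A$. Fibre integration commutes with base change, so the first term is $(\tau x)^R$.

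Finally, $\pi_!([D_l]\cdot y)=\sigma_l^*y$. This equals $(r_lx)^R$, because $\sigma_l$ puts the point $j$ at the position of the point $l$. ∎

## 3. The decomposition

The spaces $V_k$ are finite-dimensional: Lemma 3 below, which is independent of this section, shows this for $k\ge 1$, and $V_0$ embeds in $V_1$ by (2).

For each $k\ge0$, choose an $S_k$-invariant complement $K_k\subseteq V_k$ to the span of the classes pulled back from proper subsets of $[k]$. Choose also an $S_k$-invariant norm on $K_k\otimes\mathbb R$. For a $k$-element set $T$, any bijection $[k]\to T$ carries $K_k$ to a normed subspace $K(T)\subseteq V(T)$. By invariance, the result does not depend on the bijection. In particular, $r_l\colon K(A+j)\to K(A+l)$ is an isometry.

**Proposition 2.** *For every finite set $S$, the map*
$$\bigoplus_{T\subseteq S}K(T)\longrightarrow V(S),\qquad (x_T)\longmapsto\sum_T x_T^S,$$
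*is an isomorphism.*

*Proof.* We use induction on $|S|$. Surjectivity follows from the definition of $K(S)$ and the inductive hypothesis.

Suppose that $\sum_Tx_T^S=0$ with not all $x_T$ zero. By the definition of $K(S)$, we have $x_S=0$. Among the sets $U$ with $x_U\ne0$, choose one with $|U|$ maximal and, subject to that, with $\|x_U\|$ maximal. Pick $j\in S\setminus U$ and put $R=S\setminus\{j\}$.

Apply $\tau$ to the relation, using (2) for the sets that do not contain $j$ and (3) for those that do:
$$0=(2g-2+|R|)\sum_{T\subseteq R}x_T^R+\sum_{A\subseteq R}(\tau x_{A+j})^R+\sum_{A\subseteq R}\ \sum_{l\in R\setminus A}(r_lx_{A+j})^R.$$
By induction $V(R)=\bigoplus_{T\subseteq R}K(T)$, so we may take the component in $K(U)$.

- The first sum contributes $(2g-2+|R|)\,x_U$.
- The second contributes nothing. Indeed, $(\tau x_{A+j})^R$ has components only in the $K(T)$ with $T\subseteq A$, and $x_{A+j}\ne0$ forces $|A|<|U|$.
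- In the third, $r_lx_{A+j}$ lies in $K(A+l)$, so it contributes only when $A+l=U$.

Thus
$$(2g-2+|R|)\,x_U=-\sum_{l\in U}r_l\,x_{(U\setminus\{l\})+j}.$$
Each of the $|U|$ terms on the right has norm at most $\|x_U\|$. The triangle inequality gives
$$2g-2+|R|\le|U|\le|R|,$$
which contradicts $g\ge2$. ∎

## 4. A dimension count

**Lemma 3.** *For $n\ge1$, $\dim V_n$ is finite, and it is $O(n^{2i})$ as $n\to\infty$.*

*Proof.* Let $b_p(n)$ be the supremum of $\dim H^p(\Gamma_n;M)/\dim M$ over all nonzero finite-dimensional $\mathbb Q\Gamma_n$-modules $M$. Then $b_0(n)=1$, and $b_p(1)<\infty$ by (F3).

Let $F$ be the free group in (F2), and let $M$ be a finite-dimensional $\mathbb Q\Gamma_{n+1}$-module. Then $H^0(F;M)$ is a subspace of $M$, the space $H^1(F;M)$ is a quotient of $M^{\oplus(2g+n-1)}$, and the higher cohomology of $F$ vanishes. The Hochschild–Serre exact sequence
$$H^p(\Gamma_n;H^0(F;M))\to H^p(\Gamma_{n+1};M)\to H^{p-1}(\Gamma_n;H^1(F;M))$$
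therefore gives
$$b_p(n+1)\le b_p(n)+(2g+n-1)\,b_{p-1}(n).$$
If $b_{p-1}(n)=O(n^{2p-2})$, summing over $n$ gives $b_p(n)=O(n^{2p})$. By induction this holds for all $p$, and $\dim V_n\le b_i(n)$. ∎

*Proof of Theorem A.* Proposition 2 and Lemma 3 give
$$\binom nk\dim K_k\le\dim V_n=O(n^{2i}).$$
Letting $n\to\infty$ shows that $K_k=0$ for $k>2i$. Hence
$$V_n=\bigoplus_{T\subseteq[n],\ |T|\le2i}K(T).\tag{4}$$
A permutation $\sigma$ maps $K(T)$ to $K(\sigma T)$ by the relabelling $\sigma|_T$. In particular, it acts trivially on $K(T)$ if it fixes $T$ pointwise. So the summands with $|T|=k$ form $I_n(K_k)$. The map $\phi_n$ is the inclusion of the summands with $n+1\notin T$. ∎

## 5. Proof of Theorem B

**Injectivity and spanning.** By (4), $\phi_n$ is always injective, and we regard it as an inclusion. If $n\ge2i$, every subset of $[n+1]$ of size at most $2i$ can be permuted into $[n]$. So the $S_{n+1}$-span of $V_n$ is $V_{n+1}$.

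**Multiplicities.** Let $\kappa\vdash k\le2i$. By (F4), $V(\lambda)_n$ occurs in $I_n(V_\kappa)$, with multiplicity one, exactly when
$$n-|\lambda|\ge\kappa_1\ge\lambda_1\ge\kappa_2\ge\lambda_2\ge\cdots.\tag{5}$$
Only the first inequality involves $n$. The others imply $|\lambda|\le k$, so they imply the first when $n\ge2k$. By Theorem A, the multiplicities in $V_n$ are constant for $n\ge4i$.

**Monotonicity.** Let $W\subseteq V_n$ be isomorphic to $V(\lambda)_n^{\oplus r}$, let $W'$ be its $S_{n+1}$-span, and put $a=|\lambda|$. The representation $W'$ is a quotient of $\mathrm{Ind}_{S_n}^{S_{n+1}}W$. By (F4), its constituents arise by adding one box to the diagram of $V(\lambda)_n$. They are $V(\lambda)_{n+1}$, say $r'$ times, and representations $V(\mu)_{n+1}$ with $|\mu|=a+1$. We must show that $r'\ge r$.

Let $H_m\le S_m$ be the subgroup fixing $1,\dots,a$. By Frobenius reciprocity, $\dim V(\mu)_m^{H_m}$ is the multiplicity of $V(\mu)_m$ in $I_m(\mathbb QS_a)$. By (5), this is $\dim V_\mu$ if $|\mu|=a$, and $0$ if $|\mu|>a$. Hence
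$$\dim W^{H_n}=r\dim V_\lambda,\qquad \dim (W')^{H_{n+1}}=r'\dim V_\lambda.$$

Summing over coset representatives defines a linear map
$$W^{H_n}\to(W')^{H_{n+1}},\qquad v\mapsto v+\sum_{l=a+1}^{n}(l\ \ n{+}1)\,v.$$
Write $v=\sum_{T\subseteq[n]}v_T$ as in (4). The transposition $(l\ \ n{+}1)$ fixes $v_T$ if $l\notin T$. Otherwise it moves $v_T$ to a summand whose index contains $n+1$. So for each $T\subseteq[n]$, the $T$-component of the image of $v$ is a positive integer multiple of $v_T$. The map is therefore injective, and $r'\ge r$. ∎
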